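\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\bT}{\mathbf{T}_{2n,g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\P}{\mathbb P}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rem}{Remark}

\title[Expander subgraphs in every genus]{The expansion of large subgraphs of random triangulations, from small to maximal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a uniform triangulation with $2n$ faces and genus $g$, where $g\to\infty$ at an arbitrary rate. We prove that the best Cheeger constant of a subgraph containing all but a small proportion $\eps$ of the edges is of order $(g/n)^{3/4}$, both in the triangulation and in its dual. When $g=o(n)$, it is $\sqrt\eps\,(g/n)^{3/4}$ up to absolute constants.
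\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the way \emph{expansion} appears in a random triangulation as its genus grows.

When the genus is proportional to the size, uniform triangulations look hyperbolic. Their local limits were identified in~\cite{BL}, and their distances are logarithmic~\cite{BCL,Lio}. They are not expanders, since their Cheeger constant is of order $1/\log n$~\cite{BCL}. Benjamini asked whether they become expanders once a few edges are discarded. After the unicellular case~\cite{Lou}, this was settled by Lions and Louf~\cite{LL}: if $g/n\to\theta\in(0,1/2)$, then with probability at least $1-\eps$ the triangulation and its dual contain a $\kappa(\theta,\eps)$-expander on a proportion $1-\eps$ of their edges. They conjectured that the probability is in fact $1-o(1)$.

We remove the assumption on $g/n$ and find the order of the optimal expansion constant. For a graph $G$, let $\kappa_\eps(G)$ be the largest Cheeger constant of a subgraph containing at least a proportion $1-\eps$ of the edges of $G$. Let $\bT$ be a uniform triangulation of genus $g$ with $2n$ faces, and let $\bT^*$ be its dual.

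\begin{thm}\label{thm_main}
There are absolute constants $\eps_0,c,C>0$ such that, for every $0<\eps\le\eps_0$, there are $c_\eps,C_\eps,\theta_\eps>0$ with the following property. For all $n$ and all $1\le g\le\frac{n+1}2$, with probability at least $1-C_\eps e^{-c_\eps g}$, both $G=\bT$ and $G=\bT^*$ satisfy
\[c_\eps\Big(\frac gn\Big)^{3/4}\le\kappa_\eps(G)\le C_\eps\Big(\frac gn\Big)^{3/4}.\]
If moreover $g\le\theta_\eps n$, then with the same probability
\[c\sqrt\eps\,\Big(\frac gn\Big)^{3/4}\le\kappa_\eps(G)\le C\sqrt\eps\,\Big(\frac gn\Big)^{3/4}.\]
The lower bounds are achieved by induced subgraphs.
\end{thm}

\begin{rem}
For $g$ of order $n$, this contains the conjecture of~\cite{LL}, with an exponentially small error and up to the maximal genus. The theorem says nothing for bounded $g$. We do not optimize the dependence on $\eps$ when $g$ is of order $n$, and we prove no upper bound for $\eps>\eps_0$.
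\end{rem}

The exponents have a simple interpretation. There is one handle per $n/g$ triangles, and below this scale the map looks planar. The natural unit of length is therefore $r\approx(n/g)^{1/4}$, and a region of volume $r^4$ should have a boundary of length $r$. The factor $\sqrt\eps$ reflects the fact that a planar bottleneck of relative length $u$ has probability of order $u^2$. This was proved in~\cite{Rie} for the Brownian plane; see also~\cite{LGL}.

We deduce Theorem~\ref{thm_main} from two results on macroscopic cuts. The first one says that there are no small cuts.

\begin{thm}\label{thm_lower}
Let $0<\eps<1/2$ and $1\le g\le\frac{n+1}2$. With probability at least $1-C_\eps e^{-c_\eps g}$, every set $U$ of triangles of $\bT$ with $\eps n\le|U|\le n$ satisfies
\[e_{\bT^*}(U,U^c)\ge c_\eps(g/n)^{3/4}|U|.\]
If $g\le\theta_\eps n$, the constant in this inequality can be taken to be $c\sqrt\eps$.
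\end{thm}

The second one shows that this is sharp.

\begin{thm}\label{thm_upper}
Let $0<\eps\le\eps_0$ and $1\le g\le\theta_\eps n$. With probability at least $1-C_\eps e^{-c_\eps g}$, each of $\bT$ and $\bT^*$ has a set $X$ of vertices with
\[12\eps n\le\vol(X)\le2n\qquad\text{and}\qquad e(X,X^c)\le C\sqrt\eps\,(g/n)^{3/4}\vol(X).\]
\end{thm}

Theorem~\ref{thm_lower} is proved by a first moment computation, as are the isoperimetric inequalities of Mirzakhani~\cite{Mir} and of~\cite{BCL}. Counting all curves costs a constant factor per edge, which cannot give more than an expansion of order $g/n$. We count only \emph{tight} curves, which are shortest in their homotopy class, and show that they cost a constant factor per $r$ edges. Our main tool is the trumpet decomposition of Bouttier, Guitter and Miermont~\cite{BGM}. Tight curves under a Boltzmann measure were used in a similar spirit by Budd and Lions~\cite{BuL}, for hyperbolic surfaces with many cusps.

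\section{Definitions}

\subsection{Graphs}
Graphs may have loops and multiple edges, and a loop contributes $2$ to the degree. For a set $X$ of vertices, $\vol(X)$ is the sum of their degrees and $e(X,X^c)$ is the number of edges leaving $X$. The \emph{Cheeger constant} of $G$ is the minimum of $e(X,X^c)/\vol(X)$ over $0<\vol(X)\le\vol(G)/2$, and is $1$ if there is no such $X$. It is always at most $1$. A \emph{$\kappa$-expander} is a graph whose Cheeger constant is at least $\kappa$.

\subsection{Maps and triangulations}
Triangulations are rooted and orientable, and may have loops and multiple edges. The \emph{size} $|\ft|$ of a triangulation is half its number of faces. There are $\tau(n,g)$ triangulations of size $n$ and genus $g$.

A \emph{triangulation with boundaries} has $s\ge1$ labelled faces, the boundaries, which have arbitrary degrees and need not be simple. Its other faces are triangles. Each boundary is rooted and is viewed as a puncture. If the genus is $h$, the map is \emph{stable} when $2h-2+s\ge1$. A boundary is \emph{tight} if its contour is a shortest closed path in its free homotopy class.

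Opening the root edge and inserting a loop identifies the triangulations of genus $g\ge1$ with those having one boundary of length $1$, and adds one triangle. We use this identification whenever we explore a triangulation from its root.

\subsection{Subsurfaces}
Let $\ft$ have genus $g\ge2$, and draw its dual on the same surface. A \emph{subsurface} $Y$ is a compact two-dimensional submanifold whose boundary avoids the dual vertices and is transverse to the dual edges. We write $Y^c$ for the closure of its complement.

The \emph{length} of a curve is its number of crossings with dual edges, and $|\partial Y|$ is the total length of the boundary. The \emph{triangles of $Y$} are the dual vertices it contains, and $|Y|$ is their number. Every set $U$ of triangles is the set of triangles of a subsurface with $|\partial Y|=e(U,U^c)$. In general position,
\begin{equation}\label{eq_mod}
|\partial(Y\cup Y')|+|\partial(Y\cap Y')|=|\partial Y|+|\partial Y'|.
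\end{equation}

If no boundary curve has length $0$, we may cap each curve with a new dual vertex. The components of $Y$ and $Y^c$ then become triangulations with boundaries, and $\ft$ is recovered by matching these boundaries. A \emph{corridor} of $Y$ is an edge of these maps with a boundary on both sides, that is, an arc of a dual edge joining $\partial Y$ to itself inside $Y$. Transferring a thin band around it to $Y^c$ shortens the boundary by $2$.

Delete all contractible curves of $\partial Y$, giving each maximal disk they bound to the side that surrounds it. The \emph{complexity} $\cx(Y)$ is minus the Euler characteristic of the resulting subsurface. We use the following elementary properties.
\begin{itemize}
\item Complexity is nonnegative, additive over components, monotone under inclusion and invariant under isotopy.
\item We have $\cx(Y)+\cx(Y^c)=2g-2$.
\item Attaching a band increases complexity by at most $1$.
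\end{itemize}
We call $Y$ \emph{essential} if all components of $Y$ and $Y^c$ have negative Euler characteristic. If $0<\cx(Y)<2g-2$, we can make $Y$ essential by deleting contractible curves and then pairs of curves bounding annuli. This preserves $\cx(Y)$ and does not increase $|\partial Y|$.

\subsection{Conventions}
The letters $c,C$ denote absolute positive constants that may change from line to line. In Sections~\ref{sec_enum} to~\ref{sec_transfer}, \emph{both $g$ and $n/g$ are assumed large enough in terms of $\eps$}. Bounded values of $g$ are absorbed by $C_\eps$, and the remaining range is treated in Section~\ref{sec_linear}. We set
\[\lambda_c=\frac1{12\sqrt3},\qquad r=\Big(\frac{2n}{5g}\Big)^{1/4},\qquad x=\lambda_c(1-r^{-4}),\qquad x'=\lambda_c\big(1-\tfrac12r^{-4}\big),\qquad t=\sqrt x.\]
Unless stated otherwise, each triangle has weight $t$.

\section{Proof of the main result: Theorem~\ref{thm_main}}

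We assume Theorems~\ref{thm_lower} and~\ref{thm_upper}. The next lemma is the usual pruning argument, as in~\cite{Kri,LL}.

\begin{lem}\label{lem_prune}
Let $G$ have $m$ edges and let $\eps\le1/2$. Suppose that $e(X,X^c)\ge\kappa\vol(X)$ whenever $\eps m\le\vol(X)\le m$, where $\kappa\le1$. Then $G$ has an induced $\kappa/3$-expander with at least $(1-\eps)m$ edges.
\end{lem}
\begin{proof}
As long as the current graph is not a $\kappa/3$-expander, remove a set of vertices witnessing this. The union $X$ of the removed sets satisfies $e_G(X,X^c)<\frac\kappa3\vol_G(X)$.

Suppose that $\vol_G(X)\ge\eps m$ at some step, and take the first such step. Before it, the graph had at least $(1-\eps)m$ edges, and at most half of its volume was then removed. Hence $\vol_G(X^c)\ge(1-\eps)m\ge\vol_G(X)/3$. The smaller of $X$ and $X^c$ contradicts the assumption. So the process stops while $\vol_G(X)<\eps m$.
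\end{proof}

Theorem~\ref{thm_lower} and Lemma~\ref{lem_prune} give the lower bounds for $\bT^*$. For $\bT$, we use a variant of the duality argument of~\cite{LL}. Let $X$ be a set of vertices with $3\eps n\le\vol(X)\le3n$, and let $U$ be the set of triangles with at least two corners in $X$. Exactly $e(X,X^c)$ triangles have corners in both $X$ and $X^c$, and an edge separating $U$ from $U^c$ joins $X$ to $X^c$. Thus
\[\big|3|U|-\vol(X)\big|\le e(X,X^c)\qquad\text{and}\qquad e(U,U^c)\le e(X,X^c).\]
Either $e(X,X^c)\ge\vol(X)/2$, or both $|U|$ and $|U^c|$ are at least $\vol(X)/6$. In the second case we apply Theorem~\ref{thm_lower} with $\eps/2$. Lemma~\ref{lem_prune} then gives the lower bounds for $\bT$.

The upper bound is trivial when $g>\theta_\eps n$. Otherwise, take $X$ as in Theorem~\ref{thm_upper}. In a subgraph missing at most $3\eps n$ edges, $X$ keeps at least half of its volume and carries at most half of the total volume. So the Cheeger constant of that subgraph is at most $2e(X,X^c)/\vol(X)$. \qed

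\section{Counting triangulations of small relative genus}\label{sec_enum}

Let $R,S$ be the power series defined by $R=1+2tRS$ and $S=t(S^2+2R)$, so that $R^2=1+8xR^3$. Classically, $R=1+2\sum_{j\ge0}(3j+2)\tau(j,0)x^{j+1}$ with $\tau(0,0)=1$. Both $R$ and $S$ have a square-root singularity at $\lambda_c$, where $R=\sqrt3$. For fixed $h$, the quantity $\tau(j,h)\lambda_c^j$ is asymptotic to a positive multiple of $j^{5(h-1)/2}$, see~\cite{Gao}.

Let $W_h(p_1,\dots,p_s)$ be the total weight of the triangulations of genus $h$ with boundaries of lengths $p_1,\dots,p_s$. Write $Z_{h,s}=W_h(1,\dots,1)$, with $s$ arguments. Set
\[\omega=\sqrt{3/2},\qquad B=25\omega/48,\qquad\beta=\sqrt B/2,\qquad\Omega=(2g-2)!\,(\beta r^5)^{2g-2}.\]

\begin{lem}\label{lem_enum}
(a) If $\chi=2h-2+s\ge1$, then $Z_{h,s}\le C^s\chi^C\,\chi!\,(\beta r^5)^\chi\,r^{-s}$.

(b) For every $\eta>0$, we have $x^n\tau(n,g)\ge e^{-\eta g}\,\Omega$ as soon as $g$ and $n/g$ are large enough.
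\end{lem}

\begin{proof}
We use the variable $y=x/\lambda_c$ and write $f[j]$ for the coefficient of $y^j$ in $f$. Let $u_\alpha[j]$ be the coefficients of $(1-y)^{-\alpha}$, and put $\alpha_h=(5h-1)/2$. Define $f_h[j]=(3j+2)\tau(j,h)\lambda_c^j$ and $b=12xR$. For $h\ge2$, the Goulden--Jackson recursion~\cite{GJ} reads
\begin{equation}\label{eq_GJ}
\Big(1+\frac1{3j+2}\Big)f_h[j]=(bf_h)[j]+\frac{j(j-2/3)}{12}f_{h-1}[j-2]+\frac1{36}\sum_{i=1}^{h-1}(f_if_{h-i})[j-2].
\end{equation}

With $\cos\phi=-y$ we have $1/R=\frac2{\sqrt3}\cos(\phi/3)$, so
\[K:=\frac1{1-b}=\frac{2\sin(\phi/3)}{\sin\phi}.\]
The only singularity of $K$ on the unit circle is $y=1$, where $K\sim\omega(1-y)^{-1/2}$. Hence $K[j]\sim\omega u_{1/2}[j]$. The equation $(1-y^2)K''-3yK'=\frac89K$ gives
\[\frac{K[j+2]}{K[j]}=\frac{(j+2/3)(j+4/3)}{(j+1)(j+2)}>\frac{u_{1/2}[j+2]}{u_{1/2}[j]}.\]
Therefore $K[j]\le\omega u_{1/2}[j]$ for all $j$. We will also use the identity
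\begin{equation}\label{eq_u}
\alpha(\alpha+1)u_{\alpha+2}[i]=(\alpha+i)(\alpha+i+1)u_\alpha[i].
\end{equation}

\emph{Upper bound.} Choose $A_1$ such that $f_1[j]\le A_1u_2[j]$ for all $j$. Drop the term $\frac1{3j+2}$ in~\eqref{eq_GJ} and use~\eqref{eq_u}. By induction, $f_h[j]\le A_hu_{\alpha_h}[j]$ for all $h$ and $j$, provided that
\[A_h\ge B(h-1)^2A_{h-1}+\frac\omega{36}\sum_{i=1}^{h-1}A_iA_{h-i}\qquad(h\ge2).\]
The sequence defined by $A_h=B(J+h-2)^2A_{h-1}$ is log-convex, so $A_iA_{h-i}\le A_1A_{h-1}$. It therefore satisfies the condition when $J$ is a large constant. Moreover $A_h\le Ch^C(2h)!\,\beta^{2h}$.

Filling each boundary with a self-folded triangle shows that
\[Z_{h,s}\le t^{-s}\sum_j(2j)^{s-1}\tau(j,h)x^j.\]
For $h\ge1$, this is at most
\[C^sA_h\,\frac{\Gamma(\alpha_h+s-2)}{\Gamma(\alpha_h)}\,r^{4(\alpha_h+s-2)}.\]
Since $4(\alpha_h+s-2)=5\chi-s$, this gives (a). For $h=0$, use $\tau(j,0)\lambda_c^j\le Cj^{-5/2}$ instead.

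\emph{Lower bound.} We claim that there is an integer $M\ge3$ such that, for $\alpha$ large enough and all $i\ge0$,
\begin{equation}\label{eq_sub}
\big((1-b)(1-y)^{-\alpha}\big)[i]+\frac{u_\alpha[i]}{i+1}\le\frac{1+\eta}\omega\,u_{\alpha-1/2}[i+M-2].
\end{equation}
The coefficients of $(1-b)/(1-y)$ are the tail sums of $b$, and they are equivalent to $u_{1/2}[j]/\omega$. So the left side of~\eqref{eq_sub} is at most
\[\frac{1+\eta/2}\omega\,u_{\alpha-1/2}[i]+C_\eta u_{\alpha-1}[i].\]
Now $u_{\alpha-1}[i]\le C\sqrt{\alpha/(\alpha+i)}\,u_{\alpha-1/2}[i]$. This proves~\eqref{eq_sub} for $i\ge C'_\eta\alpha$. For $i\le C'_\eta\alpha$ and $\alpha\ge M$, the ratio $u_{\alpha-1/2}[i+M-2]/u_{\alpha-1/2}[i]$ is at least $(1+c_\eta)^{M-2}$. It then suffices to take $M$ large.

Fix $h_0$ large, and choose $a_{h_0}>0$ such that
\[f_h[j]\ge a_hu_{\alpha_h}[j-Mh]\quad\text{for all }j\]
holds for $h=h_0$. This inequality propagates to all $h>h_0$ with
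\[a_h=a_{h-1}\,\frac{\omega\,\alpha_{h-1}(\alpha_{h-1}+1)}{12(1+\eta)}.\]
Indeed, by~\eqref{eq_u} and~\eqref{eq_sub} with $i=j-Mh$, its right side is a subsolution of~\eqref{eq_GJ} with the last sum omitted, and we conclude by induction on $j$. Taking $(j,h)=(n,g)$, Stirling's formula gives
\[x^n\tau(n,g)\ge c_\eta\,g^{-C}(1+\eta)^{-g}e^{-CMg^2/n}\,\Omega.\]
As $\eta$ is arbitrary, (b) follows.
\end{proof}

We first work with triangulations of genus $g$ and variable size, under the measure
\[\mu(\cA)=\frac1{r^4\Omega}\sum_{\ft\in\cA}x^{|\ft|}.\]
By Lemma~\ref{lem_enum}(a), its total mass is at most $g^C$.

\section{Tight boundaries}\label{sec_tight}

\subsection{Trumpets}
A \emph{trumpet} is a planar map with two boundaries. The first is rooted. The second, called the \emph{mouth}, is the unique shortest closed path in its homotopy class, and it is a simple cycle. Let $T_h(\ell_1,\dots,\ell_s)$ be the weight of the triangulations of genus $h$ with tight boundaries of lengths $\ell_1,\dots,\ell_s$. We use the following known facts.

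\begin{itemize}
\item[(T1)] \cite[Section 2]{BGM} Consider a map with boundaries and arbitrary face degrees, which is not planar with a single puncture. It decomposes bijectively into a map with tight boundaries and one trumpet per boundary. The mouths are shortest closed paths in their classes. Marked vertices may be added as further punctures. In particular,
\[W_h(p_1,\dots,p_s)=\sum_{\ell_1,\dots,\ell_s\ge1}T_h(\ell_1,\dots,\ell_s)\prod_iA_{p_i,\ell_i},\qquad A_{p,\ell}=[z^\ell]\Big(z+S+\frac Rz\Big)^p.\]
\item[(T2)] \cite[Section 2.3 and Appendix A]{BGM} We have $T_0(\ell,\ell')=\ell R^\ell\,\mathbf 1_{\ell=\ell'}$. For even $\ell$, the planar triangulations with two marked vertices and one tight boundary of length $\ell$ have weight $\ell R^{\ell/2-1}\frac{d}{dx}(xR)$.
\item[(T3)] \cite{BG12}, \cite[Section 9.3]{BG14} The formula for $A_{p,\ell}$ is bijective. A trumpet is cut along geodesics into \emph{slices}, one for each factor $S$ or $R$ in the expansion. An $S$-slice is a planar triangulation with a boundary of length $1$ and a marked vertex, slit along a geodesic from the root to that vertex. A nontrivial $R$-slice consists of a triangle, an $R$-slice and an $S$-slice.
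\item[(T4)] \cite[Chapter 3]{Eyn} Let $w(X)=\sum_{p\ge0}W_0(p)X^{-p-1}$, with $W_0(0)=1$. For $X=z+S+R/z$,
\[X-tX^2-2w(X)=(1-tS-tX)(z-R/z).\]
The series converges for $X>\gamma:=S+2\sqrt R$.
\end{itemize}

Define $a>0$ by $2t\sqrt R\cosh a=1-2tS$. Then $\cosh^2a=2/(R^2-1)$, so $a\le C/r$. Replacing $x$ by $x'$ multiplies $R$, $S$ and $\gamma$ by $1+O(r^{-2})$.

\subsection{The cost of a tight boundary}
The next lemma is a discrete analogue of the $\sinh$ bound on Weil--Petersson volumes~\cite{MP}.

\begin{lem}\label{lem_sinh}
If $2h-2+s\ge1$, then $T_h(\ell_1,\dots,\ell_s)/\prod_i\big(R^{\ell_i/2}\sinh(a\ell_i)\big)$ is nonincreasing in each $\ell_i$. In particular,
\[T_h(\ell_1,\dots,\ell_s)\le Z_{h,s}\prod_iR^{\ell_i/2}\,\ell_i\,e^{a\ell_i}.\]
\end{lem}

\begin{proof}
View $W_h$ as a multilinear form on polynomials, whose value at $(X^{p_1},\dots,X^{p_s})$ is $W_h(p_1,\dots,p_s)$, and is $0$ if some $p_i$ vanishes. With $X=z+S+R/z$, define the polynomials
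\[P_\ell(X)=z^\ell+R^\ell z^{-\ell},\qquad V_\ell(X)=\frac{z^\ell-R^\ell z^{-\ell}}{z-R/z}.\]
By (T1), the value of the form at $(P_{\ell_1},\dots,P_{\ell_s})$ is $T_h(\ell_1,\dots,\ell_s)$. This holds in every topology except the disk.

Tutte's equation, obtained by removing the root edge of the first boundary, is
\begin{multline*}
W_h(p,\mathbf p)-tW_h(p+1,\mathbf p)-2\sum_jW_0(j)W_h(p-2-j,\mathbf p)\\
=\sum_ip_iW_h(p+p_i-2,\mathbf p\setminus p_i)+\sum_{j+j'=p-2}\Big(W_{h-1}(j,j',\mathbf p)+\sum W_{h'}(j,\mathbf p')W_{h-h'}(j',\mathbf p\setminus\mathbf p')\Big),
\end{multline*}
where the last sum excludes the terms with a disk factor. By linearity, we may replace $X^{p-1}$ by $V_\ell$ and each $X^{p_i}$ by $P_{\ell_i}$.

The right side then involves the polynomials
\[V_\ell P'_{\ell_i}=\ell_iV_\ell V_{\ell_i}\qquad\text{and}\qquad\frac{V_\ell(X)-V_\ell(X')}{X-X'}=\sum_{j+j'=\ell}V_j(X)V_{j'}(X').\]
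Every $V_j$, and every product of them, is a nonnegative combination of $1$ and the $P_k$. So the right side is nonnegative.

On the left side, the first argument becomes the polynomial part of $(X-tX^2-2w(X))V_\ell$. By (T4), this is
\begin{equation}\label{eq_op}
(1-2tS)P_\ell-tP_{\ell+1}-tRP_{\ell-1},
\end{equation}
the last term being absent for $\ell=1$. Hence $v_\ell=R^{-\ell/2}T_h(\ell,\ell_2,\dots,\ell_s)$, with $v_0=0$, satisfies
\[v_{\ell+1}+v_{\ell-1}\le2\cosh(a)\,v_\ell.\]
It follows that $v_{\ell+1}\sinh(a\ell)-v_\ell\sinh(a(\ell+1))$ is nonincreasing in $\ell$. It vanishes at $\ell=0$, which proves the monotonicity. Finally, boundaries of length $1$ are always tight, and $\sinh(a\ell)\le\ell e^{a\ell}\sinh a$.
\end{proof}

\subsection{Rigid maps}
Cutting along a tight curve produces two factors $R^{\ell/2}$, which we need to cancel. Let $Q$ be a union of stable triangulations with boundaries of lengths $\ell_1,\dots,\ell_s$. A \emph{collar} of $Q$ is a union of disjoint annuli, one along each boundary. Its \emph{length} is the total length of their inner curves. For instance, the trumpets form a collar.

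We call $Q$ \emph{rigid} if it has no corridor, and if every collar of length at most $\sum\ell_i$ has length exactly $\sum\ell_i$ and contains no triangle.

\begin{lem}\label{lem_rigid}
The connected rigid maps of genus $h$ with boundary lengths $\ell_1,\dots,\ell_s$ have total weight at most $R^{-\sum\ell_i}\,T_h(\ell_1,\dots,\ell_s)$.
\end{lem}

\begin{proof}
Let $Q$ be rigid, with contours $\partial_iQ$. By (T1), its boundaries are tight. We first show that
\begin{equation}\label{eq_edges}
\text{a shortest closed path homotopic to $\partial_iQ$ uses exactly the edges of $\partial_iQ$, once each.}
\end{equation}
As there is no corridor, $\partial_iQ$ has $\ell_i$ distinct edges. Suppose that such a path avoids one of them, say $e$. Subdivide $e$ and apply (T1) to the new map. The $j$-th mouth has length at most $\ell_j$: for $j=i$ because of this path, and for $j\ne i$ because $e\notin\partial_jQ$. Since $Q$ is tight, the $i$-th mouth cannot use $e$. So its trumpet contains the triangle incident to $e$, which contradicts rigidity.

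Now glue to the $i$-th boundary a cylinder $C_i$ with two tight boundaries of length $\ell_i$, rooted on the outer one. The inner contour of $C_i$ is simple, and we fix any rule to choose the rotation. By (T2), these cylinders have total weight $R^{\ell_i}$. It suffices to show that the resulting map $Q'$ is tight and determines $Q$ and the $C_i$.

In a cylinder, a path between two vertices of a shortest non-contractible cycle is homotopic to a path along that cycle which is no longer. Consider a closed path of $Q'$ homotopic to $\partial_iQ'$. If it lies in a cylinder, then by stability this cylinder is $C_i$. Otherwise, each excursion in a cylinder can be pushed to $\partial Q$. In both cases its length is at least $\ell_i$, so $Q'$ is tight.

Suppose that $Q'$ is also obtained from $\tilde Q$ and cylinders $\tilde C_i$. Then $\partial_i\tilde Q$ is a shortest path in $Q'$. If it is not contained in $C_i$, push it to $Q$ as above. Each excursion in $C_j$ is replaced by a path of the same length along $\partial_jQ$. By~\eqref{eq_edges} and the absence of corridors, $j=i$, and the pushed path equals $\partial_iQ$ modulo $2$.

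In all cases, $\partial_i\tilde Q+\partial_iQ'$ is the boundary modulo $2$ of a set of triangles of $C_i$. A set of triangles is determined by this boundary, so every triangle of $\tilde C_i$ belongs to $C_i$. By symmetry, $C_i$ and $\tilde C_i$ have the same triangles. The edges of $Q$ are the edges incident to the remaining triangles, so the two decompositions agree.
\end{proof}

Suppose that $\ft$ is cut along $s$ curves into a tight side and a rigid side. We can label and root the curves in $s!\prod\ell_i$ ways, and by Lemmas~\ref{lem_sinh} and~\ref{lem_rigid} the powers of $R$ cancel. Each curve then carries the weight $\ell_ie^{2a\ell_i}$. Fix an absolute constant $\Lambda_0\ge4ar$. For $\Lambda\ge\Lambda_0$,
\begin{equation}\label{eq_len}
\sum_{\ell\ge1}\ell\,e^{(2a-\Lambda/r)\ell}\le\frac{4r^2}{\Lambda^2},\qquad\sum_{\ell\ge1}e^{(2a-\Lambda/r)\ell}\le\frac{2r}\Lambda.
\end{equation}

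\section{From tight boundaries to isoperimetry}\label{sec_iso}

In this section, all triangulations have genus $g$ and size at most $2n$. The root edge therefore has at most $12n=30gr^4$ possible positions.

\subsection{Cuts that split the topology}
Let $\eta_0\le1/10$ be an absolute constant, to be fixed in the proof of Proposition~\ref{prop_volume}. Given $\delta_0$, we call $\ft$ \emph{regular} if no subsurface satisfies
\[|\partial Y|\le\delta_0gr\qquad\text{and}\qquad\eta_0g\le\cx(Y)\le2g-2-\eta_0g.\]

\begin{prop}\label{prop_topo}
There is $\delta_0>0$, depending only on $\eta_0$, such that $\mu(\ft\text{ is not regular})\le e^{-cg}$.
\end{prop}

\begin{proof}
Suppose that a subsurface of complexity $k_0$ violates regularity. Choose an essential $Y$ that minimizes $|\partial Y|$ among all subsurfaces of complexity $k_0$ or $k_0+1$. After exchanging $Y$ and $Y^c$ if needed, $Y$ is a minimizer among the complexities $k$ and $k+1$, where $k=\cx(Y)$. Among essential minimizers of complexity $k$, take $|Y|$ maximal.

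The boundaries of $Y$ are tight, by (T1) and minimality. The side $Y^c$ is rigid. Indeed, transferring a corridor to $Y$ would shorten the boundary and give complexity $k$ or $k+1$. The condition on collars follows from the minimality of $|\partial Y|$ and the maximality of $|Y|$.

Let $Z^*_{k,s}$ be the weight of the unions of stable maps with $s$ labelled boundaries of length $1$ and Euler characteristic $-k$. We obtain, with $\eta_0g/2\le k\le2g-2-\eta_0g/2$,
\begin{equation}\label{eq_first}
\mu(\ft\text{ is not regular})\le\frac{30g}\Omega\sum_{k,s}\frac{Z^*_{k,s}Z^*_{2g-2-k,s}}{s!}\sum_{\ell_1+\dots+\ell_s\le\delta_0gr}\ \prod_i\ell_ie^{2a\ell_i}.
\end{equation}

To bound $Z^*_{k,s}$, consider $q$ components with $s_j$ boundaries and Euler characteristics $-\chi_j$. Put $s'_j=\max(1,s_j-2)\le\chi_j$ and $s'=\sum s'_j$. Then $\prod(\chi_j!/s'_j!)\le k!/s'!$ and $s-s'\le\min(2q,2s/3)$. Therefore
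\[\frac1{q!}\,\frac{s!}{\prod s_j!}\prod\chi_j!\le\frac{s!\,k!}{s'!\,q!}\le C^s(s!)^{1/3}k!.\]
For any $\eta>0$, the sum of $\prod\chi_j^C$ over the compositions of $k$ into $q$ parts is at most $C_\eta^qe^{\eta k}$. There are at most $2^s$ compositions of $s$. So Lemma~\ref{lem_enum}(a) gives
\[Z^*_{k,s}\le C_\eta^s\,(s!)^{1/3}e^{\eta k}\,k!\,(\beta r^5)^kr^{-s}.\]

By~\eqref{eq_len}, the last sum in~\eqref{eq_first} is at most $e^{\Lambda_0\delta_0g}(Cr^2)^s$. The powers $r^{2s}$ cancel, and $\sum_sC_\eta^s(s!)^{-1/3}$ converges. Hence~\eqref{eq_first} is at most
\[C_\eta\,g\,e^{(\Lambda_0\delta_0+2\eta)g}\sum_k\binom{2g-2}k^{-1}\le C_\eta\,g^2e^{(\Lambda_0\delta_0+2\eta)g}\,2^{-\eta_0g/2}.\]
We conclude by taking $\eta$ and $\delta_0$ small.
\end{proof}

Call a subsurface \emph{small} if $\cx(Y)<\eta_0g$, and \emph{short} if $|\partial Y|\le\delta_0gr/3$. In a regular triangulation, exactly one side of a short subsurface is small.

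\begin{lem}\label{lem_union}
In a regular triangulation, the union of two short small subsurfaces $Y,Y'$ is small.
\end{lem}
\begin{proof}
Add to $Y$, one at a time, thin neighbourhoods of the arcs and curves of $\partial Y'\setminus Y$. Then add, one at a time, the complementary components contained in $Y'$. The boundary length never exceeds $|\partial Y|+2|\partial Y'|\le\delta_0gr$. Each step raises the complexity by at most $\max(1,\cx(Y'))<\eta_0g$. So the complexity cannot jump over the forbidden interval, and the final subsurface contains $Y\cup Y'$.
\end{proof}

\subsection{Cuts that split the volume}

\begin{prop}\label{prop_volume}
There is an absolute constant $\sigma>0$ such that the following holds, with $\kappa=\sigma\sqrt\eps\,r^{-3}$. The triangulations having a set $U$ of triangles with
\[\min(|U|,|U^c|)\ge\eps n\qquad\text{and}\qquad e(U,U^c)\le\tfrac\kappa2\min(|U|,|U^c|)\]
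have $\mu$-measure at most $e^{-c\eps g}$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop_topo}, we may assume that $\ft$ is regular. We take $\sigma$ small enough that $4\kappa n\le\delta_0gr/3$.

\emph{Step 1: an optimal subsurface.} Let $Y_0$ minimize $|\partial Y|-\kappa|Y|$ among small subsurfaces, with as few boundary curves as possible. One side of the cut $U$ is small, so $|Y_0|\ge\eps n/2$. Removing a component of $Y_0$ keeps it small, so each component $N$ satisfies $|\partial N|\le\kappa|N|$. In particular, $Y_0$ is short.

No boundary curve has length $0$, since an innermost one could be deleted. By Lemma~\ref{lem_union} and optimality, $Y_0^c$ has no small component, and is therefore connected. It has no corridor either, because transferring a corridor would shorten the boundary and, by regularity, keep $Y_0$ small.

\emph{Step 2: marking and tightening.} Choose a list of $m$ distinct triangles of $Y_0$, called \emph{marks}; the value $m\le g/2$ is fixed below. Call a component $N$ \emph{special} if it is a disk with exactly one mark. In each special component, choose one \emph{extra mark} among the $|N|-1$ other triangles, and give this choice the weight $1/(|N|-1)$. These weights sum to $1$.

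Discard the unmarked components, and view all marked triangles as boundaries. The remaining components are then stable. Remove from them the trumpets of the curves of $\partial Y_0$, and call the result $Y$. Its boundary curves are tight, with lengths $\ell_i$ such that $\sum\ell_i\le|\partial Y_0|$. For a special component, the weight $1/(|N|-1)$ is at most $2\kappa/\ell_i$.

The side $Q=Y^c$ is connected. We claim that it is rigid. Since mouths are simple, a corridor of $Q$ would contain a corridor of $Y_0^c$, so there is none.

Next, let $Y'$ be the union of $Y$ with a collar of $Q$, and assume that $|\partial Y'|\le|\partial Y|$. Intersect the $i$-th annulus of the collar with $Y_0$, and let $N_i$ be the component adjacent to $Y$. It is an annulus, because any hole in it would contain a small component of $Y_0^c$. It lies in the $i$-th trumpet. So its second boundary curve has length at least $\ell_i$, with equality only if $N_i$ contains no triangle. Hence
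\[|\partial(Y_0\cap Y')|\ge\sum\ell_i\ge|\partial Y'|,\]
and~\eqref{eq_mod} gives $|\partial(Y_0\cup Y')|\le|\partial Y_0|$.

The subsurface $Y_0\cup Y'$ is small by Lemma~\ref{lem_union}. By optimality, all these inequalities are equalities, and $Y'$ has no triangle outside $Y_0$. So the $N_i$ contain no triangle. The components of $Y_0\cap Y'$ disjoint from $Y$ have boundary length $0$, so they contain no triangle either. This proves the claim.

\emph{Step 3: counting.} Fix $v=2^j\eps/2\le4$ with $j\ge0$, and restrict to the triangulations with $vn\le|Y_0|<2vn$. Then $\sum\ell_i\le2\kappa vn$, and there are at least $(vn/2)^m$ lists of marks. We bound the indicator of the length constraint by $\exp\big(\Lambda(2\kappa vn-\sum\ell_i)/r\big)$, for some $\Lambda\ge\Lambda_0$.

Consider a component of $Y$ with genus $h$, with $s$ boundary curves and with $k$ marks, including extra ones. Put $d=2h-2+s$. Since $Y_0$ is small and $Y_0^c$ is connected, the positive values of $d$ sum to less than $\eta_0g$. At most $m$ components have $d=-1$.

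The Euler characteristic of $Q$ is $-(2g-2-\sum d)$. So Lemma~\ref{lem_enum}(a) bounds the factor $Z$ associated with $Q$ by $g^C\Omega$ times a factor $C^{|d|+s}(gr^5)^{-d}r^{-s}$ for each component of $Y$.

The component itself has a factor $Z$ at most $C^{|d|+s+k}(d+k)!\,r^{5(d+k)-s-k}$. By (T1), giving degree $3$ to the marked boundaries costs a further $C^k$. After summing over lengths with~\eqref{eq_len}, a non-special component contributes at most
\[C^{|d|+s+k}\,\Lambda^{-2s}\,g^{-d}\,(d+k)!\,r^{4k}.\]
A special component has $d=-1$, $s=1$, $k=2$ and the additional weight $2\kappa/\ell$. It contributes at most $Cgr^7\kappa/\Lambda$.

We sum over $Y$ with the exponential formula, since curves and marks are labelled. Give each non-extra mark the weight $\nu r^{-4}$. Using $(d+k)!\le2^{d+k}d!\,k!$, the components with $d\ge0$ contribute
\[\sum_{0\le d\le\eta_0g}\ \sum_{s,k\ge1}C^{d+s+k}\,\frac{(d+k)!\,\nu^k}{g^d\,s!\,k!}\le C,\]
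provided that $\nu$ and $\eta_0$ are small absolute constants, which we now fix. The non-special disks contribute at most $Cg/\Lambda^2$, and the special ones at most $Cg\kappa r^3/\Lambda$. The measure of our event is therefore at most
\[g^C\,\frac{m!\,(r^4/\nu)^m}{(vn/2)^m}\,\exp\Big(5\Lambda\kappa r^3vg+\frac{Cg}{\Lambda^2}+\frac{Cg\kappa r^3}\Lambda\Big).\]

Take $m=\lfloor\nu vg/3\rfloor$, so that the fraction is at most $e^{-m}$. Take $\Lambda=\Lambda_1/\sqrt v$. Since $\kappa r^3\le\sigma\sqrt{2v}$, the exponent is at most $C(\Lambda_1\sigma+\Lambda_1^{-2})vg$. This is less than $m/2$ if we choose $\Lambda_1$ large and then $\sigma$ small. It remains to sum over the $O(\log(1/\eps))$ values of $v$.
\end{proof}

\section{Existence of bottlenecks}\label{sec_necks}

\subsection{Planar estimates}
The numbers $\pi_p(\ell)=A_{p,\ell}R^{\ell/2}\gamma^{-p}$, for $\ell\in\mathbb Z$, form the law at time $p$ of a symmetric walk with steps $0,\pm1$. Each step has probability at least $c$. We use the standard Gaussian estimates for this walk without comment.

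We also use the peeling process of~\cite{Bud}, which applies Tutte's equation repeatedly, starting from a boundary of length $1$. Suppose that the unexplored map has a single boundary, of length $p$. An \emph{ordinary step} does one of two things:
\begin{itemize}
\item it reveals a triangle, with weight $t$, and the new length is $p+1$;
\item it splits off and reveals a disk, with weight $2W_0(j)$, and the new length is $p-2-j\ge1$.
\end{itemize}

\begin{lem}\label{lem_planar}
Let $1\le p\le r^2$. The following hold at $x$ and at $x'$.

(a) The sequences of ordinary steps from length $1$ to length $p$ have total weight at most $C\gamma^{-p}$.

(b) Those that reach $p$ for the first time at their last step have total weight of order $\gamma^{-p}p^{-1/2}$.

(c) If $\ell\le p/2$, then the trumpets with any given number of triangles have weight at most $Cp^{-2}A_{p,\ell}$.
\end{lem}

\begin{proof}
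(a) Let $\varphi$ be the weight of first passage from $0$ to $1$, for the same steps on $\mathbb Z$. It is the smallest positive solution of $\varphi=t+2\sum_jW_0(j)\varphi^{j+3}$. By (T4), $(1/t-S)^{-1}$ is a solution, and $1/t-S>\gamma$. So $\varphi\le1/\gamma$. By time reversal, the weight in (a) is $\varphi^p/t$.

(b) Let $H(p)=\sum_{\ell\ge1}A_{p,\ell}R^{(\ell-1)/2}\sinh(a\ell)/\sinh a$. The linear form $X^p\mapsto H(p)$ vanishes on all the polynomials~\eqref{eq_op}. So $H$ is harmonic for the ordinary steps, and $H(1)=1$. The $H$-transformed chain moves up by unit steps and hits $p$ almost surely. The weight in (b) is therefore $1/H(p)$, and $H(p)$ is of order $\gamma^p\sqrt p$.

(c) Condition on the path in (T3). The trumpet then has at least $p/4$ independent slices. For $1\le j\le r^4$, each has $j$ pairs of triangles (plus one triangle for an $S$-slice) with probability at least $cj^{-3/2}$. The characteristic function of this number of pairs has modulus at most $1-c|\xi|^{1/2}$ for $r^{-4}\le|\xi|\le\pi$. Fourier inversion bounds the atoms of the sum by $C(r^{-4}+p^{-2})$.
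\end{proof}

\begin{lem}\label{lem_degree}
The planar triangulations with a simple boundary of length $\ell$ and $\Delta$ half-edges at boundary vertices have total weight at most $C^\ell e^{-c\Delta}$.
\end{lem}
\begin{proof}
Identify all boundary vertices through the outer face, which splits that face into $\ell$ faces of degree $1$. Fill all but one of them with self-folded triangles. We obtain a triangulation of the $1$-gon whose root vertex has degree $\Delta+\ell-1$. It has at most $\binom{\Delta+\ell}\ell$ preimages. The root degree of a critical Boltzmann triangulation has an exponential tail~\cite[Proposition 30]{CLG}, and the lemma follows.
\end{proof}

Let $\sqrt\eps\,r\le\rho\le r$. A vertex is \emph{interior} to a set $D$ of triangles if all its corners belong to $D$. We call $D$ an \emph{island} if $r^4\le|D|\le Cr^4$ and at most $C\rho$ corners of $D$ are at non-interior vertices. In a slice, boundary vertices are not interior.

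\begin{lem}\label{lem_island}
A random $S$-slice or $R$-slice, chosen proportionally to its weight, contains an island with probability at least $c\rho^2/r^4$.
\end{lem}

\begin{proof}
An $R$-slice is nontrivial with probability at least $c$, so by (T3) it suffices to treat $S$-slices.

Let $p=\lfloor r^2\rfloor$. We build a planar triangulation with a boundary of length $1$ and two marked vertices from three pieces:
\begin{itemize}
\item a sequence of ordinary steps, stopped on first reaching $p$;
\item a trumpet with an even mouth length $\ell\le\rho$;
\item a tight map $D$ containing the two marked vertices.
\end{itemize}
The marked triangulation determines these pieces. In the formula (T2) for $D$, keep only the terms of $\frac d{dx}(xR)$ with degree in $[r^4,2r^4]$. They have weight at least $cr^2$. By Lemma~\ref{lem_planar}(b), the total weight is then at least
\[c\sum_\ell p^{-1/2}\,\pi_p(\ell)\,\ell\,r^2\ge c\rho^2.\]

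Replacing $x$ by $x'$ multiplies each factor by at most $C$. So the total number of triangles has a bounded exponential moment at scale $r^4$. Together with Lemma~\ref{lem_planar}(c), this shows that half of the weight comes from maps with at most $Cr^4$ triangles, of which at least $cr^4$ are in the trumpet.

Forget the two marks, which divides the weight by at most $Cr^8$. Then mark one of the at least $cr^4$ vertices outside $D$. We obtain a family of $S$-slices of weight at least $c\rho^2/r^4$.

The slit is a geodesic whose endpoints are not interior to $D$. It meets $D$ only between its first and last visits to the mouth, and this portion has length at most $\ell/2$. So the vertices of $D$ that are not interior in the slice lie on a tree with at most $2\rho$ edges. Cut along this tree and apply Lemma~\ref{lem_degree}. The maps in which the degrees on such a tree sum to more than $C\rho$ have weight at most $r^Ce^{-\rho}$, which is negligible. In the other maps, $D$ is an island.
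\end{proof}

\subsection{Finding many slices}

\begin{prop}\label{prop_necks}
Let $\eps\le\eps_0$. Outside a set of $\mu$-measure $e^{-c\eps g}$, every $\ft$ of size at most $2n$ has the following property. Each of $\ft$ and $\ft^*$ has a set $X$ of vertices with
\[20\eps n\le\vol(X)\le n\qquad\text{and}\qquad e(X,X^c)\le C\sqrt\eps\,r^{-3}\vol(X).\]
\end{prop}

\begin{proof}
We normalize $\mu$ to a probability measure, which costs a factor at most $g^C$. Peel $\ft$ from its root with any deterministic rule. Reveal the topology of the unexplored components as they appear, and reveal entirely those that are disks or annuli. The Euler characteristic of the unexplored part starts at $1-2g$, ends at $0$, and increases by at most $1$ per step. Stop when it equals $-g$.

The unexplored components are then stable, with $s\le3g$ boundaries of lengths $p_1,\dots,p_s$. Put $P=\sum p_i$. Given the exploration, these components are independent and distributed according to their weights. Apply (T1) to them, and let $L=\sum\ell_i$ be the total length of the mouths. The tight parts form a subsurface of complexity $g$. So $L>\delta_0gr$ whenever $\ft$ is regular.

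By Lemma~\ref{lem_sinh}, the conditional law of $(\ell_i)$ has a nonincreasing density with respect to the product of the laws proportional to $\pi_{p_i}(\ell)\sinh(a\ell)$ on $\ell\ge1$. Harris' inequality gives, for $0\le\lambda\le1$,
\[\mathbb E\big[e^{\lambda L}\mid\text{exploration}\big]\le\prod_i\frac{\sum_{\ell\ge1}\pi_{p_i}(\ell)\,\ell\,e^{(a+\lambda)\ell}}{\sum_{\ell\ge1}\pi_{p_i}(\ell)\,\ell}\le C^g\,e^{CP(a+\lambda)^2}.\]

First take $\lambda=\Lambda/r$, with $\Lambda$ a large constant. For a small absolute $\delta_1$, the event $\{L>\delta_0gr,\ P\le\delta_1gr^2\}$ then has probability at most $e^{-g}$. Next take $\lambda$ to be a small constant. The event $\{L>P/2,\ P>\delta_1gr^2\}$ also has probability at most $e^{-g}$.

By Proposition~\ref{prop_topo}, we may therefore assume that the trumpets contain at least $(P-L)/2\ge\delta_1gr^2/4$ slices. Given the paths in (T3), these slices are independent.

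Apply Lemma~\ref{lem_island} with $\rho=C_1\sqrt\eps\,r$. Here $C_1$ is a large constant, and $\eps_0$ is chosen so that $\rho\le r$ and $\eps_0\le1/40$. The expected number of slices containing an island is at least $60\eps g$. By Chernoff's bound, there are at least $30\eps g$ disjoint islands, except with probability $e^{-c\eps g}$.

Let $D$ be a union of islands with $10\eps n\le|D|\le11\eps n$. At most $C\rho r^{-4}|D|$ of its corners are at non-interior vertices. In $\ft^*$ we take $X=D$, and in $\ft$ we take the set of interior vertices of $D$.
\end{proof}

\section{From variable to fixed size: proof of Theorems~\ref{thm_lower} and~\ref{thm_upper} in small relative genus}\label{sec_transfer}

Conditioning $\mu$ on the size costs a factor of order $r^4$, which is too much when $g$ is smaller than $\log n$. We avoid this loss by resampling a disk with a short boundary.

Let $\xi=\eps/100$. We say that $\ft'$ is \emph{close} to $\ft$ if $\ft'=\ft$, or if the following two conditions hold.
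\begin{itemize}
\item Both are obtained from the same map $M$, with one boundary of length at most $r$, by gluing in a disk with at most $2\xi n$ triangles.
\item The disk of $\ft$ has at most $Cr$ half-edges at its boundary vertices.
\end{itemize}

\begin{lem}\label{lem_transfer}
Let $0<\zeta\le\xi/10$ be fixed. Let $\cA$ be a set of triangulations of size $n$ and genus $g$, and let $\cA'$ be the set of triangulations close to an element of $\cA$. For $g$ and $n/g$ large enough,
\[\P(\bT\in\cA)\le e^{3\zeta g}\mu(\cA')+e^{-\zeta g/2}.\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem_enum}(b), we may assume that $x^n\tau(n,g)\ge e^{-\zeta g/4}\Omega$. Let $p=\lfloor r^2e^{-\zeta g}\rfloor$. If $p<g^2$, then $\P(\bT\in\cA)\le e^{\zeta g/4}r^4\mu(\cA)\le e^{3\zeta g}\mu(\cA)$ and we are done. So assume that $p\ge g^2$.

For $j\le r^2$, let $q_j(\ell)$ be the largest weight of the trumpets with parameters $(j,\ell)$ and a given number of triangles. We bound it by Lemma~\ref{lem_planar}(c) for $\ell\le j/2$, and by $A_{j,\ell}$ otherwise. This gives, at $x$ and at $x'$,
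\begin{equation}\label{eq_atoms}
\sum_{\ell>u\sqrt j}q_j(\ell)R^{\ell/2}\ell e^{a\ell}\le C\gamma^jj^{-3/2}e^{-cu^2}\qquad(0\le u\le\sqrt j/2).
\end{equation}
When the total size is $n$, the size of one trumpet is determined by the other pieces. We may then count that trumpet with $q_j(\ell)$ in place of $A_{j,\ell}$.

Peel $\ft$ until the boundary length reaches $p$ or a step is not ordinary.

\emph{A non-ordinary step comes first.} Suppose that it occurs at length $j<p$. It leaves two boundaries whose lengths sum to $j-2$, and neither bounds a disk. Apply (T1) and Lemma~\ref{lem_sinh}, and use~\eqref{eq_atoms} for the trumpet of the longer boundary. The other trumpet contributes at most $C\sqrt j$, up to the power of $\gamma$. By Lemmas~\ref{lem_planar}(a) and~\ref{lem_enum}(a), these triangulations of size $n$ have weight at most
\[C\sum_{j<p}j\cdot j^{-3/2}\cdot j^{1/2}\Big(Z_{g-1,2}+\sum_{h=1}^{g-1}Z_{h,1}Z_{g-h,1}\Big)\le g^C\,p\,r^{-2}\,\Omega\le g^Ce^{-\zeta g}\,\Omega.\]

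\emph{The length $p$ is reached first.} Then $\ft$ consists of an exploration $E$, a trumpet with parameters $(p,\ell)$, and a tight map $M$. The first two pieces form a disk. Call $\ft$ \emph{good} if $\ell\le g\sqrt p/2$, and if this disk has at most $\xi n$ triangles and at most $C_2r$ half-edges at its boundary vertices. Note that $g\sqrt p/2\le\min(r,p/2)$, and that $Z_{g,1}\le g^Cr^4\Omega$.

By Lemma~\ref{lem_planar}(b) and~\eqref{eq_atoms}, the first condition fails on a set of weight at most $Cp^{-2}e^{-cg^2}Z_{g,1}$.

For the second condition, evaluate the weight of the disk at $x'$. This gains a factor $(x/x')^{\xi n/2}\le e^{-\xi g/2}$, so the condition fails on a set of weight at most $Cp^{-2}e^{-\xi g/2}Z_{g,1}$.

For the third condition, use Lemma~\ref{lem_degree} and the bound $T_g(\ell)\le C^\ell Z_{g,1}$. If $C_2$ is a large constant, it fails with $\ell\le r$ on a set of weight at most $e^{-r}\Omega\le e^{-g}\Omega$.

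Since $p^{-2}r^4\le Ce^{2\zeta g}$ and $\xi\ge10\zeta$, the triangulations that are not good have weight at most $e^{-\zeta g}\Omega$.

Finally, fix a triple $(E,\ell,M)$ arising from a good element of $\cA$. The trumpets that complete it to size $n$ have weight at most $Cp^{-2}A_{p,\ell}$. A random trumpet has at most $Cpr^2\le Cr^4$ triangles on average, so those with at most $\xi n$ triangles have weight at least $A_{p,\ell}/2$. Each of them produces an element of $\cA'$, and different choices give different triangulations. The good elements of $\cA$ thus have weight at most
\[Cp^{-2}r^4\Omega\,\mu(\cA')\le Ce^{2\zeta g}\,\Omega\,\mu(\cA').\]
Dividing the three contributions by $x^n\tau(n,g)$ proves the lemma.
\end{proof}

Closeness changes cuts very little. Given a set of triangles of $\ft$ or of $\ft'$, keep those that lie in $M$ and view them in the other triangulation. Given a set of vertices of $\ft'$, keep those that lie in $M$ and view them in $\ft$. In each case, volumes change by at most $\eps n/2$ and the cut grows by at most $Cr$. This last quantity is negligible compared with $\eps^{3/2}nr^{-3}=\frac52\eps^{3/2}gr$.

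Let $\cA$ be the set of triangulations that violate Theorem~\ref{thm_lower} with the constant $c\sqrt\eps$, where $c$ is small. Every element of $\cA'$ then has a cut as in Proposition~\ref{prop_volume}, with $\eps/2$ in place of $\eps$. Similarly, if $\cA$ is the set of triangulations that violate Theorem~\ref{thm_upper} with $C$ large, then no element of $\cA'$ has the property of Proposition~\ref{prop_necks}.

In both cases $\mu(\cA')\le e^{-c\eps g}$. Lemma~\ref{lem_transfer}, with $\zeta$ a small multiple of $\eps$, proves Theorem~\ref{thm_upper}, and proves Theorem~\ref{thm_lower} for $g\le\theta_\eps n$. \qed

\section{Linear genus: end of the proof of Theorem~\ref{thm_lower}}\label{sec_linear}

Let $\theta n\le g\le\frac{n+1}2$, where $\theta=\theta_\eps$. It suffices to find $\delta>0$ such that, except with exponentially small probability, no set $U$ with $\eps n\le|U|\le n$ has $e(U,U^c)\le\delta n$. We follow the first moment argument of~\cite{BCL}, allowing the two sides to be disconnected.

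By~\cite[Theorem 3]{BL} and~\cite[Section 2]{BCL}, there is a continuous concave function $\psi$ on $[0,1/2]$ with the following property. For every $\eta>0$, all $m\ge1$ and all $0\le h\le\frac{m+1}2$,
\begin{equation}\label{eq_BL}
\big|\log\tau(m,h)-2h\log m-m\,\psi\big(\min(h/m,1/2)\big)\big|\le\eta m+C_\eta.
\end{equation}

Suppose that $U$ is bounded by $s$ curves of total length $\ell\le\delta n$, none of length $0$. Cut along them, and triangulate each new face by joining its corners to a new vertex. We obtain $q\le s+1$ closed triangulations, whose sizes and genera satisfy
\[\sum n_j=n+\ell,\qquad\sum g_j=g-s+q-1,\qquad n_j\le(1-\eps/4)n,\]
provided that $\delta\le\eps/2$.

To recover $\ft$, we choose $s$ pairs among at most $4n$ vertices, a rotation for each pair (at most $2^\ell$ choices in total), and the root. The components and the curves can be labelled in $q!\,s!$ ways. For given parameters, the probability is therefore at most
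\[\frac{12n\,(4n)^{2s}\,2^\ell}{q!\,s!}\cdot\frac{\prod_j\tau(n_j,g_j)}{\tau(n,g)}.\]

Write $o_\delta(1)$ for quantities that tend to $0$ with $\delta$, for fixed $\eta$ and uniformly in large $n$. We apply~\eqref{eq_BL}. By concavity and uniform continuity, the terms involving $\psi$ contribute at most $e^{o_\delta(1)n}$. The powers of the sizes contribute at most
\[(1-\eps/4)^{2(g-s)}\,\frac{n^{2q-2}}{q!\,s!}\le(1-\eps/4)^{2(g-s)}\Big(\frac{n^{q-1}}{(q-1)!}\Big)^2\le e^{-\eps g/2+o_\delta(1)n}.\]
There are $e^{o_\delta(1)n}$ choices for $\ell,s,q,(n_j),(g_j)$. The total probability is thus at most
\[\exp\big(-\eps\theta n/2+3\eta n+o_\delta(1)n\big).\]
Taking $\eta=\eps\theta/12$ and then $\delta$ small completes the proof. \qed

\end{document}
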